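# Skew product groups for groups with trivial soluble radical

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G=BY$ be a finite group, where $Y$ is cyclic and core-free and $B\cap Y=1$. For monolithic $B$ with monolith $A$, Bachratý, Conder and Verret classified the cases in which $B$ is core-free. In the remaining cases they showed that $C_Y(A)$ is trivial or has order less than $|B/A|$. We extend the classification to all groups $B$ with trivial soluble radical. For each such $B$ we also determine exactly which orders of $C_Y(\operatorname{soc}B)$ occur. The main tool is that, in any product $G=BY$ with $Y$ cyclic, every component of $B$ lies in a component of $G$. As applications, we find all skew morphisms of direct products of non-abelian simple groups, and all quasisimple groups that have a proper skew morphism.

## 1. Introduction

All groups are finite. A *skew product group* for $B$ is a group $G=BY$ in which $Y=\langle y\rangle$ is cyclic and core-free and $B\cap Y=1$. The rule $yb\in\varphi(b)Y$ defines a permutation $\varphi$ of $B$. The permutations obtained in this way are the *skew morphisms* of $B$ [CJT].

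The group $G$ acts faithfully on the left cosets of $Y$. If these are identified with the elements of $B$, then $B$ acts by left multiplication and $y$ acts as $\varphi$. So $\varphi$ determines $(G,y)$ up to an isomorphism fixing $B$ pointwise. It is an automorphism if and only if $B\trianglelefteq G$, and is called *proper* otherwise.

We write $R(G)$ for the soluble radical of $G$ and call $G$ *Fitting-free* if $R(G)=1$. A *component* is a subnormal quasisimple subgroup, and $E(G)$ is the product of the components of $G$.

### Previous results

A group is *monolithic* if it has a unique minimal normal subgroup and this subgroup is non-abelian. Let $G=BY$ be a skew product group for a monolithic group $B$ with socle $A$. Bachratý, Conder and Verret [BCV, Theorem 1.1] proved the following.

* If $B$ is core-free, then $(G,B)$ is $(\mathrm{Sym}(n),\mathrm{Sym}(n-1))$ with $n\ge6$, $(\mathrm{Alt}(n),\mathrm{Alt}(n-1))$ with $n\geq 7$ odd, $(\mathrm{PSL}(2,11),\mathrm{Alt}(5))$, $(\mathrm M_{11},\mathrm M_{10})$ or $(\mathrm M_{23},\mathrm M_{22})$.
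* Otherwise $A\trianglelefteq G$, and either $C_Y(A)=1$ or $|C_Y(A)|<|B/A|$.

Chen, Du and Li [CDL, Theorem 1.1] then described the skew product groups for $B=S^\ell$ with $S$ non-abelian simple. There $B$ can be core-free only if $\ell=1$. The case $\gcd(|B|,|Y|)=1$ is studied in [DGL].

For permutation groups with a regular cyclic subgroup, the primitive groups are listed by Jones [J], and those with a transitive minimal normal subgroup by Li and Praeger [LP]. Related results on socles of imprimitive groups appear in [KNR] and [TP, Lemma 28].

Monolithic groups and the groups $S^\ell$ are Fitting-free. To our knowledge, skew product groups for general Fitting-free groups, or even for products of non-isomorphic simple groups, have not been described.

### New results

The following permutation groups $T$ are the building blocks. Here $T_0$ is a point stabiliser, $L=(T_0)'$, and $\hat T$ is the normaliser of $T$ in $\mathrm{Sym}(n)$.

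**Table 1.**

| $T$ | degree $n$ | $T_0$ | $L$ | $\hat T$ |
|---|---|---|---|---|
| $\mathrm{Alt}(n)$ | $n\ge6$ | $\mathrm{Alt}(n-1)$ | $\mathrm{Alt}(n-1)$ | $\mathrm{Sym}(n)$ |
| $\mathrm{PSL}(2,11)$ | $11$ | $\mathrm{Alt}(5)$ | $\mathrm{Alt}(5)$ | $T$ |
| $\mathrm M_{11}$ | $11$ | $\mathrm M_{10}$ | $\mathrm{Alt}(6)$ | $T$ |
| $\mathrm M_{23}$ | $23$ | $\mathrm M_{22}$ | $\mathrm M_{22}$ | $T$ |

A *type* is a list $(T_i,k_i)_{1\le i\le r}$, where $k_i\ge1$ and $T_i$ is in Table 1, with associated data $n_i,L_i,\hat T_i$. Put $m=\operatorname{lcm}(k_1,\dots,k_r)$. The type is *admissible* if
$$\gcd(n_i,n_j)=1\quad\text{for } i\ne j,\qquad\text{and}\qquad \gcd(n_i,m/k_i)=1\quad\text{for all } i .$$

**Construction.** Take a type with $r\ge1$. Let $W_i=\hat T_i\wr\mathrm{Sym}(k_i)$ act naturally on a set $\Omega_i$ consisting of $k_i$ blocks of size $n_i$. Then $W=\prod_i W_i$ acts on $\prod_i\Omega_i$ and has the normal subgroup $N=\prod_i T_i^{k_i}$.

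Choose $y=(y_1,\dots,y_r)\in W$ with each $y_i$ an $n_ik_i$-cycle. Choose a point $\omega\in\prod_i\Omega_i$, let $\Omega$ be its $\langle y\rangle$-orbit, and let $W_\Omega$ be the setwise stabiliser of $\Omega$. By Lemma 4.2 below, $N\le W_\Omega$ exactly when the type is admissible. In that case, for any subgroup $G$ with
$$N\langle y\rangle\le G\le W_\Omega,$$
we call $(G,G_\omega,\langle y\rangle)$ a *standard triple* of the given type.

**Theorem A.** *Up to isomorphism, the triples $(G,B,Y)$ in which $G=BY$ is a skew product group and $B\neq1$ is Fitting-free and core-free in $G$ are precisely the standard triples.*

The five cases of [BCV] are the standard triples with $r=k_1=1$. In general $G$ is far from almost simple. One example is $G=\mathrm{Alt}(7)\wr C_2$ with $B=\mathrm{Alt}(6)\times\mathrm{Alt}(7)$ and $|Y|=14$. Another is $G=(\mathrm{Alt}(7)\times \mathrm M_{11})\wr H$ with $|Y|=77k$, where $H\le\mathrm{Sym}(k)$ is any group containing a $k$-cycle.

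The next theorem makes no assumption on the core.

**Theorem B.** *Let $G=BY$ be a skew product group with $B$ Fitting-free. Let $A=\operatorname{soc}B$, and let $K$ be the core of $B$ in $G$. Then there is an admissible type, possibly empty, with the following properties.*

1. *We have*
$$\langle A^G\rangle=E(G)=\operatorname{soc}K\times\prod_{i=1}^r T_i^{k_i},\qquad A=\operatorname{soc}K\times\prod_{i=1}^r\bigl(L_i\times T_i^{k_i-1}\bigr),$$
*and each $L_i$ is normal in $B$.*
2. *$C_G(A)=C_G(E(G))=R(G)$, and this group is supersoluble.*
3. *$|G:N_G(A)|=m\,n_1\cdots n_r$. If $r\ge1$, the image of $(G,N_G(A),Y)$ modulo $C_G(\prod_i T_i^{k_i})$ is a standard triple of this type.*

We next replace the inequality in [BCV] by an exact criterion. Let $\lambda(e)$ be the exponent of $(\mathbb Z/e\mathbb Z)^\times$.

**Theorem C.** *Let $B\ne1$ be Fitting-free with socle $A$, and let $d\ge1$. There is a skew product group $G=BY$ with $|C_Y(A)|=d$ if and only if one of the following holds.*

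* *(i) There are an odd integer $e$, with $\gcd(d,e)=1$ and $d\mid\lambda(e)$, and an action of $B$ on $\mathbb Z/e\mathbb Z$ by affine maps $x\mapsto ux+v$, in which some element of $B$ of order $e$ acts as an $e$-cycle.*
* *(ii) $d=2$, and some epimorphism $B\to\mathrm{Sym}(3)$ maps an involution of $B$ to a transposition.*

*In that case $G$ can be chosen with $A\trianglelefteq G$.*

**Corollary 1.1.** *In any skew product group for such a group $B$, either $C_Y(A)=1$ or $|C_Y(A)|$ is less than the order of some odd-order element of $B/B''$.*

Indeed, the image of $B$ in (i) or (ii) is metabelian and contains an element of order $e$ or $3$ respectively. If $d>1$, this order exceeds $d$.

Since $A\le B''$, the corollary implies the bound in [BCV], and it can be much stronger. For $B=S\wr\mathrm{Sym}(k)$, with $S$ non-abelian simple and $k\ge5$, the earlier bound is $|C_Y(A)|<k!$. The corollary gives $C_Y(A)=1$.

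The rest of [BCV, Theorem 1.1] also follows. Suppose that $B$ is monolithic in Theorem B. If $r=0$, then $A\trianglelefteq G$. If $r\geq1$, then $A=L_1$, so $K=1$ and $r=k_1=1$.

These results rest on a theorem with no hypothesis on $B$.

**Theorem D.** *Let $G=BY$, where $B$ is any subgroup and $Y$ is cyclic. Then every component $S$ of $B$ lies in a component $T$ of $G$. In particular $E(B)\le E(G)$. If $S\neq T$, then $(T/Z(T),\,SZ(T)/Z(T))$ is one of the pairs $(T,L)$ of Table 1.*

Section 6 contains the applications to products of simple groups and to quasisimple groups.

We do not list all skew product groups in which $A\trianglelefteq G$. By the wreath product construction of [BCV, Example 4.3], that problem contains the determination of all skew morphisms of all finite groups.

## 2. Tools

We use the following standard facts about components; see [KS, §6.5].

* **(E1)** If $S$ is a component of $G$ and $H$ is subnormal in $G$, then $S\le H$ or $[S,H]=1$. In particular, distinct components commute, and $E(G)$ centralises $R(G)$.
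* **(E2)** $C_G(F(G)E(G))\le F(G)$, where $F(G)$ is the Fitting subgroup.
* **(E3)** If $B$ is Fitting-free, then so are its normal subgroups. Moreover $\operatorname{soc}B=E(B)$ is a direct product of non-abelian simple groups, and $C_B(\operatorname{soc}B)=1$.

The classification of finite simple groups enters through the following theorem [J].

* **(P)** A primitive group $P$ of degree $n>1$ with a regular cyclic subgroup is one of the following: a subgroup of $\mathrm{AGL}(1,n)$ with $n$ prime; $\mathrm{Sym}(n)$; $\mathrm{Alt}(n)$ with $n$ odd; a group between $\mathrm{PGL}(a,q)$ and $\mathrm{P\Gamma L}(a,q)$ acting on points or hyperplanes; or $\mathrm{PSL}(2,11)$, $\mathrm M_{11}$, $\mathrm M_{23}$ of degree $11$, $11$, $23$ respectively.

So $P$ is soluble or almost simple. In the second case, either its socle is in Table 1, or its socle is $\mathrm{PSL}(a,q)$ acting on points or hyperplanes. We call the latter the *projective case*. It includes $\mathrm{Alt}(5)=\mathrm{PSL}(2,4)$ of degree $5$.

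In the projective case the point stabiliser $P_0$ has an abelian normal subgroup $Q$ of order $q^{a-1}$ such that
$$C_{P_0}(Q)=Q<(\operatorname{soc}P)_0. \tag{1}$$

We also need some well-known properties of the groups in Table 1; see [At].

* **(T1)** $N_{\operatorname{Aut}T}(L)$ is the point stabiliser in $\hat T$, and it is almost simple with socle $L$. Hence $C_{\operatorname{Aut}T}(L)=1$, and the $n$ points may be identified with the $T$-conjugates of $L$.
* **(T2)** An $n$-cycle in $\hat T$ generates a maximal cyclic subgroup of $\operatorname{Aut}T$. This is clear if $\operatorname{Aut}T=\hat T$. The remaining groups are $\mathrm{Alt}(6)$ and $\mathrm{PSL}(2,11)$, whose automorphisms have order at most $10$ and $12$ respectively.
* **(T3)** The Schur multiplier of $T$ is cyclic. It has order $6$ for $\mathrm{Alt}(6)$ and $\mathrm{Alt}(7)$, order $1$ for $\mathrm M_{11}$ and $\mathrm M_{23}$, and order $2$ otherwise. Double transpositions lift to elements of order $4$ in $2.\mathrm{Alt}(n)$, and $3.\mathrm{Alt}(6)$ has no element of order $9$.

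If $T$ is quasisimple and $Z(T)\le H\le T$, then the transfer $T\to H/H'$ is trivial. Evaluating it on central elements gives
$$z^{|T:H|}\in H'\qquad\text{for all } z\in Z(T). \tag{2}$$

In the next three lemmas, $G=BY$ with $Y$ cyclic.

**Lemma 2.1.** *If $B\le H\le G$, then $H=B(H\cap Y)$, and $H\cap Y$ lies in the core of $H$ in $G$. Moreover, $Y$ induces a regular group on the cosets of $H$.*

*Proof.* The first statement is Dedekind's law. The others hold because $Y$ is transitive on the cosets of $H$, and a transitive abelian permutation group is regular. ∎

The next lemma uses an argument from the proof of [BCV, Proposition 3.8].

**Lemma 2.2.** *If $C\trianglelefteq G$ and $C\cap B=1$, then $D=B\cap CY$ is cyclic, $CY=DY$, and $C$ is supersoluble.*

*Proof.* The group $D$ embeds in the cyclic group $CY/C$, and $CY=DY$ by Dedekind's law. A product of two cyclic groups is supersoluble, by a theorem of Huppert [H, VI.10.1]. ∎

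Write $H^{(\infty)}$ for the last term of the derived series of $H$.

**Lemma 2.3.** *Let $R=R(G)$. Then $(BR)^{(\infty)}=B^{(\infty)}$. Consequently:*

* *(a) $E(B)$ centralises $R$;*
* *(b) if $B$ is Fitting-free and core-free, then $R\le Y$.*

*Proof.* Suppose that $B\le H<H^*\le BR$, with $H$ maximal in $H^*$. Then $H^*=H(H^*\cap Y)=H(H^*\cap R)$. So the primitive group induced by $H^*$ on the cosets of $H$ has a regular cyclic subgroup and a non-trivial soluble normal subgroup. By (P) it is soluble. Hence $(H^*)^{(\infty)}\le H$, that is, $(H^*)^{(\infty)}=H^{(\infty)}$. Applying this along a maximal chain from $B$ to $BR$ proves the first statement.

(a) A component of $B$ is subnormal in $B^{(\infty)}$, which is normal in $BR$. It is therefore a component of $BR$, and it centralises $R$ by (E1).

(b) Let $J$ be the core of $BR$ in $G$. Then $J^{(\infty)}$ is normal in $G$ and lies in $B$, so it is trivial. Thus $J=R$, and $BR\cap Y\le R$ by Lemma 2.1. Dedekind's law gives $R=(R\cap B)(BR\cap Y)$. Since $R\cap B=1$, we obtain $R\le Y$. ∎

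## 3. Components

The following lemma is the key step. It is related to the analysis of minimal normal subgroups in [LP, Theorem 1.3]. Here $B$ need not be core-free, and the components need not be simple.

**Lemma 3.1.** *Let $G=BY$ with $Y$ cyclic. Let $\mathcal T$ be a conjugacy class of components of $G$ such that $N=\langle\mathcal T\rangle\not\le B$. Put $X=BN$.*

* *(a) Exactly one member $T$ of $\mathcal T$ is not contained in $B$. We have $T\trianglelefteq X=BT$.*
* *(b) The subgroup $M=BC_X(T)$ is maximal in $X$. The group $P=X/C_X(T)$ acts faithfully on the cosets of $M$, and is almost simple with socle $\bar T\cong T/Z(T)$. The image of $B$ is a point stabiliser $P_0$, and the image of $X\cap Y$ is regular.*
* *(c) $(M\cap T)'\le B$.*

*Proof.* Choose a maximal subgroup $M$ of $X$ containing $B$, and let $J$ be its core in $X$. By Lemma 2.1, the image of $X\cap Y$ is regular in the primitive group $X/J$. Since $N$ is perfect and $N\not\le J$, the group $X/J$ is almost simple by (P).

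A member of $\mathcal T$ not contained in $J$ maps onto a component of $X/J$, that is, onto the socle. Distinct components commute, so there is exactly one such member $T$. By uniqueness, $T\trianglelefteq X$.

By (E1), $J$ centralises $T$. Conversely, the image of $C_X(T)$ in $X/J$ centralises the socle, so it is trivial. Thus $J=C_X(T)$. Put $Y_0=M\cap Y$. Lemma 2.1, applied in $X$, gives $M=BY_0$ and $Y_0\le J$. This proves (b) for the component $T$.

Since $B$ normalises $T$, the group $Y$ is transitive on $\mathcal T$. Its subgroup $Y_0$ centralises $T$, and $Y$ is abelian. Hence $Y_0$ centralises every member of $\mathcal T$, and so it centralises $N$.

Now let $M$ act on the cosets of $B$ in $M$. The group $Y_0$ induces a transitive abelian group, which is self-centralising in the symmetric group. Since $M\cap N$ commutes with $Y_0$, it induces an abelian group. Therefore
$$(M\cap N)'\le B.$$
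This proves (c). Each member of $\mathcal T\setminus\{T\}$ is perfect and lies in $J\cap N\le M\cap N$, so it lies in $B$. As $N\not\le B$, part (a) follows. ∎

Note that the image of $M\cap T$ in $P$ is the point stabiliser $\bar T_0$ of $\bar T$.

**Proof of Theorem D.** By Lemma 2.3(a), $S$ centralises $F(G)$. By (E2), there is a component $T$ of $G$ with $[S,T]\ne1$. If $T\le B$, then $T$ is a component of $B$, and $S=T$ by (E1).

Otherwise apply Lemma 3.1 to the class of $T$. The image $\bar S$ of $S$ in $P$ is non-trivial, so it is a component of $P_0$. In the projective case $\bar S$ would centralise $Q$, contrary to (1). So $\bar T$ is in Table 1, and $\bar S=(\bar T_0)'$ by (T1).

This non-abelian group is also the image of $(M\cap T)'$, which lies in $B\cap T$. Hence $S$ does not centralise the normal subgroup $B\cap T$ of $B$. By (E1), $S\le B\cap T$. ∎

## 4. Proofs of Theorems A and B

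**Lemma 4.1.** *In Lemma 3.1, suppose that $B$ is Fitting-free. Then $T$ is simple. In its action on the cosets of $M$ it is a group of Table 1, and $L=(M\cap T)'$ is a normal subgroup of $B$.*

*Proof.* The group $L=(M\cap T)'$ lies in $B$ and is normalised by $B$, so it is Fitting-free. Also $B\cap Z(T)$ is an abelian normal subgroup of $B$, so it is trivial. Hence $L\cong(\bar T_0)'$.

In the projective case, (1) shows that $[Q,\bar T_0]$ is a non-trivial abelian normal subgroup of $(\bar T_0)'$, a contradiction. So $\bar T$ is in Table 1. Let $n$ be its degree.

Suppose that $Z(T)\ne1$. By (2), every $z\in Z(T)$ satisfies $z^n\in L\cap Z(T)=1$. By (T3), $\bar T=\mathrm{Alt}(n)$ with $n$ even. If $|Z(T)|$ is even, then $T$ has the quotient $2.\mathrm{Alt}(n)$. The image of $L$ in this quotient contains an involution lifting a double transposition, contrary to (T3).

The only remaining possibility is $T=3.\mathrm{Alt}(6)$. Then $M\cap T=N_T(L)=L\times Z(T)$, so $B\cap T=L$ and $|X:B|=18$. Let $X^*$ be the group induced by $X$ on the $18$ cosets of $B$.

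The group $T$ acts faithfully and transitively on these cosets. Its centraliser in $\mathrm{Sym}(18)$ has order $|N_T(L):L|=3$, so it equals $Z(T)$. Hence $X^*/T$ embeds in $\operatorname{Out}T$, which embeds in the $2$-group $\operatorname{Out}(\mathrm{Alt}(6))$. But $X^*$ contains an $18$-cycle. So $T$ has an element of order $9$, contrary to (T3). ∎

**Lemma 4.2.** *In the Construction, $N$ stabilises $\Omega$ if and only if the type is admissible. In that case $|\Omega|=m\,n_1\cdots n_r$.*

*Proof.* The $N$-orbits on $\prod_i\Omega_i$ are the products of blocks. Each has size $n_1\cdots n_r$, and $y$ permutes them in cycles of length $m$. So the $N\langle y\rangle$-orbit of $\omega$ has size $m\,n_1\cdots n_r$. It contains $\Omega$, and
$$|\Omega|=\operatorname{lcm}_i(n_ik_i)=\operatorname{lcm}_i\bigl(\operatorname{lcm}(n_ik_i,m)\bigr)=m\cdot\operatorname{lcm}_i\left(\frac{n_i}{\gcd(n_i,m/k_i)}\right).$$
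The two sizes agree exactly when the type is admissible. ∎

**Proof of Theorem B.** Let $\mathcal T_1,\dots,\mathcal T_r$ be the conjugacy classes of components of $G$ that have a member not contained in $B$. Put $k_i=|\mathcal T_i|$ and $N_i=\langle\mathcal T_i\rangle$. Let $T_i\in\mathcal T_i$ and $L_i<T_i$ be given by Lemmas 3.1 and 4.1. This defines a type. Its admissibility is proved with part 3.

*Part 1.* The components in the remaining classes are exactly the components of $K$. They are simple and generate $\operatorname{soc}K$, by (E3). So all components of $G$ are simple, and
$$E(G)=\operatorname{soc}K\times N_1\times\dots\times N_r,\qquad N_i\cong T_i^{k_i}.$$

Every component of $G$ other than $T_1,\dots,T_r$ lies in $B$, and is therefore a component of $B$. The groups $L_i\trianglelefteq B$ are also components of $B$. By Theorem D, any further component of $B$ would lie in some $T_i$. It would centralise $L_i$, contrary to (T1). This gives the formula for $A=E(B)$, and hence $\langle A^G\rangle=E(G)$.

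*Part 2.* Let $g\in C_G(A)$. Then $g$ centralises every component of $G$ other than the $T_i$. Since $L_i\le T_i\cap T_i^g$, it normalises $T_i$, and then it centralises $T_i$ by (T1). Hence $C_G(A)=C_G(E(G))$.

This normal subgroup meets $B$ trivially by (E3), so it is supersoluble by Lemma 2.2. It contains $R(G)$ by (E1), and therefore equals $R(G)$.

*Part 3.* If $r=0$, then $A\trianglelefteq G$, so assume that $r\ge1$.

We have $N_G(T_i)=B\,N_Y(T_i)$. By Lemma 3.1(b), the automorphisms of $T_i$ induced by $B$ lie in $\hat T_i$. The cyclic group of automorphisms induced by $N_Y(T_i)$ contains an $n_i$-cycle of $\hat T_i$, so it lies in $\hat T_i$ by (T2). (The same observation is used in [CDL].) Thus $N_G(T_i)$ induces a subgroup of $\hat T_i$. It follows that the $G$-conjugates of $L_i$ lying in $T_i$ are exactly its $n_i$ conjugates under $T_i$.

Let $\Omega_i$ be the $G$-conjugacy class of $L_i$. Each member of $\mathcal T_i$ contains $n_i$ members of $\Omega_i$, acts on them as in Table 1, and fixes all the others. So $N_i$ acts faithfully on $\Omega_i$ as the base group $T_i^{k_i}$, while $N_j$ acts trivially for $j\ne i$.

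The normaliser of this base group in $\mathrm{Sym}(\Omega_i)$ is $W_i=\hat T_i\wr\mathrm{Sym}(k_i)$. Conjugation therefore gives a homomorphism
$$\rho:G\to W=\prod_i W_i$$
that maps $N_1\cdots N_r$ isomorphically onto the group $N$ of the Construction. Its kernel meets $N_1\cdots N_r$ trivially, so it centralises that subgroup. Conversely, the centraliser acts trivially on every $\Omega_i$. Hence $\ker\rho=C_G(N_1\cdots N_r)$.

The group $B$ fixes the point $\omega=(L_1,\dots,L_r)$. Since $G=BY$, a generator of $Y$ acts as a full cycle on each $\Omega_i$, and $\Omega=\omega^Y$ equals $\omega^G$. Thus $N\rho(Y)\le\rho(G)\le W_\Omega$. By Lemma 4.2, the type is admissible and $|\Omega|=m\,n_1\cdots n_r$.

It remains to check that $G_\omega=N_G(A)$. An element normalising every $L_i$ normalises every $T_i$ and permutes the other components of $G$, so it normalises $A$. Conversely, $L_i$ is the only simple factor of $A\cap N_i$ that is not a component of $G$, so it is normalised by $N_G(A)$. ∎

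**Proof of Theorem A.** In the Construction, $\Omega$ projects onto every $\Omega_i$. So $W_\Omega$ acts faithfully on $\Omega$, and $\langle y\rangle$ acts regularly.

Let $G=BY$ be a skew product group with $B\ne1$ Fitting-free and core-free. In Theorem B we have $K=1$, so $r\geq 1$ and $\ker\rho=C_G(E(G))=R(G)$. By Lemma 2.3(b), $R(G)\le Y$, and hence $R(G)=1$. Thus $\rho$ is injective and $Y$ is regular on $\Omega$. Therefore $G_\omega=B(G_\omega\cap Y)=B$, and $(G,B,Y)$ is standard.

Conversely, let $(G,B,Y)$ be a standard triple. Since $G$ is faithful and $Y$ is regular on $\Omega$, we have $G=BY$ and $B\cap Y=1$, and $B$ is core-free. The group
$$A=(B\cap N)'=\prod_i\bigl(L_i\times T_i^{k_i-1}\bigr)$$
is normal in $B$.

An element of $W$ centralising $A$ preserves the support in $\bigsqcup_i\Omega_i$ of each simple factor of $A$. So it fixes every block, and it is then trivial by (T1). Thus $C_W(A)=1$.

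A soluble normal subgroup of $B$ centralises $A$, and a soluble normal subgroup of $G$ centralises $N\ge A$. Hence $B$ and $G$ are Fitting-free. In particular, $Y$ is core-free. ∎

## 5. Proof of Theorem C

### Necessity

Let $G=BY$ be a skew product group. Put $C=C_G(A)$, $Z=C\cap Y$ and $d=|Z|$. By Theorem B, $C$ is a supersoluble normal subgroup of $G$, and $C\cap B=1$.

**Step 1.** *If $U_1,U_2\le C$ are normalised by $Y$ and $|U_1|$ divides $|U_2|$, then $U_1\le U_2$.*

Let $G$ act on the cosets of $B$, and fix a coset $\delta$. In this action $C$ is semiregular and $Y$ is regular. The $U_j$-orbits form a $Y$-invariant partition. Hence $\delta^{U_j}=\delta^{Y_j}$, where $Y_j$ is the subgroup of $Y$ of order $|U_j|$. As $Y_1\le Y_2$, we get $\delta^{U_1}\subseteq\delta^{U_2}$. Semiregularity of $C$ gives $U_1\le U_2$.

**Step 2.** *If $V_0<V\le C$ are normal in $G$ and $V/V_0$ is elementary abelian of order $p^a$, then $a=1$ or $p^a=4$.*

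This is a standard argument. The group induced by $BV$ on the cosets of $BV_0$ has $V/V_0$ as a regular normal subgroup. It therefore embeds in $\mathrm{AGL}(a,p)\le\mathrm{GL}(a+1,p)$. By Lemma 2.1 it contains an element $u$ of order $p^a$. Then $(u-1)^{p^{a-1}}\ne0$, whereas $(u-1)^{a+1}=0$. So $p^{a-1}\le a$, which proves the claim.

Applying Step 2 to $O_p(C)/\Phi(O_p(C))$ shows that $O_p(C)$ is cyclic for odd $p$. Thus
$$F(C)=O_2(C)\times F_0,\qquad\text{with $F_0$ cyclic of odd order.}$$

**Step 3.** *Suppose that a prime $p$ divides both $d$ and $|F(C)|$. Then $p=2$ and $4\nmid d$. Moreover, the involution of $Z$ lies in a minimal normal subgroup $V\le C$ of $G$ of order $4$.*

Choose a minimal normal subgroup $V$ of $G$ inside $O_p(C)$. By Step 1, it contains the subgroup of $Z$ of order $p$. The containment is proper because $Y$ is core-free, so $|V|=4$ by Step 2. If $4\mid d$, then Step 1 gives $V\le Z$, which is impossible.

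In particular, $\gcd(d,|F_0|)=1$.

**Step 4.** *Construction of an affine action of $B$.*

If $O_2(C)=1$, put $C_1=C$. Otherwise let $C_1$ be the normal $2$-complement of the supersoluble group $C$. In both cases $C_1\trianglelefteq G$ and $F(C_1)=F_0$, so $C_{C_1}(F_0)=F_0$.

Put $Z_1=Z\cap C_1$. By Step 3, either $Z_1=Z$, or else $|Z_1|$ is odd, $d=2|Z_1|$, and the subgroup $V$ of Step 3 exists.

Since $\operatorname{Aut}F_0$ is abelian, $G'$ centralises $F_0$. Hence $[C_1,G]\le C_{C_1}(F_0)=F_0$, and so $F_0Z_1\trianglelefteq G$. By coprime action,
$$F_0=U\times C_{F_0}(Z_1),\qquad\text{where } U=[F_0,Z_1].$$
The two factors have coprime orders because $F_0$ is cyclic. So $H=UZ_1$ is a normal Hall subgroup of $F_0Z_1$. It follows that $H\trianglelefteq G$. Also $U\trianglelefteq G$, since $U$ is characteristic in $F_0$.

Put $e=|U|$. Then $e$ is odd and coprime to $d$. The cyclic group $Z_1$ acts faithfully on $F_0$, hence on $U$, so $|Z_1|$ divides $\lambda(e)$.

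Let $\Sigma$ be the set of complements to $U$ in $H$, with $G$ acting by conjugation. By the Schur–Zassenhaus theorem, $U$ is transitive on $\Sigma$. It is regular because $N_U(Z_1)=C_U(Z_1)=1$. Since $U$ is cyclic and normal in $G$, we can identify $\Sigma$ with $\mathbb Z/e\mathbb Z$ so that $G$ acts by affine maps.

By Lemma 2.2, $D=B\cap UY$ is cyclic and $UY=YD$. Since $U\cap Y=U\cap Z=1$ and $D\cap Y=1$, we have $|D|=e$. The group $Y$ fixes the point $Z_1\in\Sigma$, so $D$ is transitive on $\Sigma$. A generator of $D$ is therefore an element of $B$ of order $e$ that acts as an $e$-cycle.

If $Z_1=Z$, then (i) holds. If $Z_1\ne Z$ and $e>1$, then $\lambda(e)$ is even and $|Z_1|$ is odd. So $d=2|Z_1|$ divides $\lambda(e)$, and again (i) holds.

**Step 5.** *The case $Z_1\neq Z$ and $e=1$.*

Here $Z_1=1$, $d=2$ and $Z<V$. The group $BV\cap Y$ is cyclic of order $4$. Write a generator as $t=vb$, with $v\in V$ and $b\in B$. Since $t^2\in Z\le V$, we have $b^2\in B\cap V=1$. Since $t^2\ne1$, the element $b$ does not centralise $V$. So $b$ is an involution that induces a transposition in $\operatorname{Aut}V\cong\mathrm{Sym}(3)$.

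The image of $G$ in $\operatorname{Aut}V$ is irreducible, so its order is divisible by $3$. The image of $Y$ fixes $Z$, so it has order at most $2$. As $G=BY$, the image of $B$ has order divisible by $3$. Thus (ii) holds.

### Sufficiency

**Case (i).** The construction generalises [BCV, Example 4.1]. Let $\Gamma$ be the affine group of $\mathbb Z/e\mathbb Z$, and let $\theta:B\to\Gamma$ be the given action. Let $b\in B$ have order $e$, with $\theta(b)$ an $e$-cycle.

Choose a multiplication $z\in\Gamma$ of order $d$. Let $H\trianglelefteq\Gamma$ be generated by $z$ and the translations. Put
$$G=\{(h\theta(x),x):h\in H,\ x\in B\}\le\Gamma\times B,$$
and identify $B$ with $\{(\theta(x),x):x\in B\}$. Then $|G:B|=de$. Since $A$ is perfect and $\Gamma$ is soluble, $\theta(A)=1$. So $A\trianglelefteq G$ and $C_G(A)=H\times1$.

Let $\mu$ be the linear part of $\theta(b)$. Then $\mu^e=1$, so $(\mu,b)$ is an element of $G$ of order $e$. It commutes with $(z,1)$. Hence $Y=\langle(z,1),(\mu,b)\rangle$ is cyclic of order $de$.

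If $(z^i\mu^j,b^j)\in B$, then $\theta(b)^j$ fixes $0$. So $e\mid j$, and the element is trivial. Thus $B\cap Y=1$ and $G=BY$. Moreover, $C_Y(A)=\langle(z,1)\rangle$ has order $d$.

The core of $Y$ in $G$ centralises $A$, so it lies in $\langle z\rangle\times1$. It is trivial because $\langle z\rangle$ is a point stabiliser in the transitive permutation group $H$.

**Case (ii).** Let $B$ act on the four-group $V$ through the given epimorphism, and put $G=V\rtimes B$. Let $b$ be the given involution, choose $v\in V$ not fixed by $b$, and put $y=vb$.

Then $Y=\langle y\rangle$ has order $4$. Its involution $y^2$ lies in $V$ and is not central in $G$. So $B\cap Y=1$, $G=BY$, and $Y$ is core-free. Finally, $A$ centralises $V$. Hence $A\trianglelefteq G$, $C_G(A)=V$ and $|C_Y(A)|=2$. ∎

## 6. Applications

Call a pair *special* if it is one of
$$(\mathrm{Alt}(n),\mathrm{Alt}(n-1))\ \text{ with $n\ge7$ odd},\qquad(\mathrm{PSL}(2,11),\mathrm{Alt}(5)),\qquad(\mathrm M_{23},\mathrm M_{22}).$$
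These are the pairs $(T,L)$ of Table 1 for which $T$ is the product of $L$ and a cyclic group. Indeed, $\mathrm{Alt}(n)$ has no $n$-cycle when $n$ is even, and $\mathrm M_{11}$ has no element of order $22$.

### Direct products of simple groups

Let $B=S_1\times\dots\times S_\ell$, where the $S_j$ are arbitrary non-abelian simple groups. An *enlargement* of $B$ is a group $E=E_1\times\dots\times E_\ell$, with $S_j\le E_j$, such that:

* for each $j$, either $E_j=S_j$ or $(E_j,S_j)$ is special;
* the indices $|E_j:S_j|$ are pairwise coprime.

Identify $E$ with $\operatorname{Inn}E$. Call $\alpha\in\operatorname{Aut}E$ *suitable* if $\langle\alpha\rangle$ contains an element $c=(c_1,\dots,c_\ell)\in E$ of order $|E:B|$ such that each $c_j$ permutes the cosets of $S_j$ in $E_j$ in a single cycle.

In that case, coprimality gives $E=B\langle c\rangle$ and $B\cap\langle c\rangle=1$. The subgroup $\langle c\rangle$ is determined by $\alpha$. For $b\in B$, define
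$$\varphi_\alpha(b)=\text{the unique element of }B\cap\alpha(b)\langle c\rangle .$$

The following theorem extends the result of [CDL] from powers of one simple group to all direct products of non-abelian simple groups.

**Theorem 6.1.** *The skew morphisms of $B$ are precisely the maps $\varphi_\alpha$, where $\alpha$ is a suitable automorphism of an enlargement $E$ of $B$. The map $\varphi_\alpha$ has the same order as $\alpha$, and it is proper if and only if $E\ne B$. Two pairs $(E,\alpha)$ and $(E^*,\alpha^*)$ give the same skew morphism if and only if some isomorphism $E\to E^*$ fixes $B$ pointwise and carries $\alpha$ to $\alpha^*$.*

*Proof.* Let $\varphi$ be a skew morphism, with skew product group $G=BY$ and $Y=\langle y\rangle$. Apply Theorem B with $A=B$. The group $E=E(G)$ is obtained from $B$ by replacing the factors $L_i$ by the groups $T_i$.

We have $E=B\langle c\rangle$, where $\langle c\rangle=E\cap Y$. Projecting to $T_i$ shows that $(T_i,L_i)$ is special. The $n_i$ are pairwise coprime, so $E$ is an enlargement.

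The group $C_Y(E)$ is central in $G=EY$, so it is trivial. Hence $Y$ embeds in $\operatorname{Aut}E$, and $\alpha:x\mapsto yxy^{-1}$ is suitable. Finally,
$$\alpha(b)\in\varphi(b)Y\cap E=\varphi(b)\langle c\rangle, \tag{3}$$
so $\varphi=\varphi_\alpha$.

Conversely, let $\alpha$ be suitable, of order $s|E:B|$. We may take $c=\alpha^s$, and then $\alpha(c)=c$. So there is a cyclic extension $G=\langle E,y\rangle$ with
$$|G:E|=s,\qquad y^s=c,\qquad yxy^{-1}=\alpha(x)\quad(x\in E).$$
The group $Y=\langle y\rangle$ has the same order as $\alpha$, and $Y\cap E=\langle c\rangle$. Hence $G=BY$ and $B\cap Y=1$.

The core of $Y$ centralises $E$, and $Y$ acts faithfully on $E$. So $Y$ is core-free. By (3), the associated skew morphism is $\varphi_\alpha$, and its order is $|Y|=|\alpha|$.

Since $E=\langle B^G\rangle$, we have $B\trianglelefteq G$ exactly when $E=B$. The last assertion holds because a skew morphism determines $(G,y)$, and hence $(E,\alpha)$, up to an isomorphism fixing $B$ pointwise. ∎

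### Quasisimple groups

**Theorem 6.2.** *A quasisimple group $B$ has a proper skew morphism if and only if either $B\cong\mathrm M_{22}$, or $B/Z(B)\cong\mathrm{Alt}(k)$ with $k=5$ or $k\ge6$ even.*

*Proof.* Let $G=BY$ be a skew product group in which $B$ is not normal. By Theorem D, $B$ lies in a component $T$ of $G$.

If $B=T$, then $B\trianglelefteq E(G)$. The quotient $E(G)/B$ is perfect, and it is cyclic by Lemma 2.1. So $B=E(G)\trianglelefteq G$, a contradiction.

Hence $B<T=B(T\cap Y)$. By Theorem D, the pair $(T/Z(T),\,BZ(T)/Z(T))$ is special. Since $\mathrm M_{23}$ has trivial multiplier, $B$ is one of the groups listed.

Conversely, let $(\bar T,L)$ be a special pair of index $n$, and let $T$ be any perfect central extension of $\bar T$. By (T3), $|Z(T)|$ is coprime to $n$. So (2) shows that the preimage $B$ of $L$ in $T$ satisfies $Z(T)\le B'$. Thus $B$ is quasisimple with centre $Z(T)$.

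An $n$-cycle of $\bar T$ lifts to an element of order $n$. This element generates a core-free complement to the non-normal subgroup $B$, so $B$ has a proper skew morphism.

When $L$ is alternating, the multipliers of $L$ and $\bar T$ are cyclic of the same order. Hence every perfect central extension of $L$ arises in this way. ∎
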